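\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\lf{\lfloor}
\def\rf{\rfloor}

\begin{document}

\title{Dynamics of piecewise M\"obius circle maps with algebraic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a monotone circle map made of finitely many M\"obius or constant pieces. We prove that $F$ has no Cantor attractor when its parameters are algebraic numbers. In particular, its rotation number is then rational as soon as $F$ is injective or continuous without being a homeomorphism. This was known for two affine pieces. Here the number of pieces is arbitrary, the branches need not be affine, and no contraction is assumed. As applications, we show that rotation intervals have rational end points, and we obtain a M\"obius version of the transcendence of Hecke-Mahler values.
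\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $F:\R\to\R$ be a non-decreasing map with $F(x+1)=F(x)+1$. We call $F$ \emph{piecewise M\"obius} if there is a non-empty set $\mathcal C\subset\R$, invariant under integer translations and finite modulo $1$, such that on each component of $\R\setminus\mathcal C$ the map $F$ is either constant or of the form
$$
x\mapsto \frac{ax+b}{cx+d}.
$$
We say that $F$ has \emph{algebraic parameters} if the points of $\mathcal C$, the constants and the coefficients $a,b,c,d$ are real algebraic numbers.
\end{definition}

Such a map lifts a circle map which may have jumps and plateaus. The limit $\rho=\lim F^n(x)/n$ exists and does not depend on $x$, see \cite{RT}. It is the \emph{rotation number} of $F$. When $\rho$ is irrational, a single jump or plateau is enough to produce a Cantor attractor. We ask whether this can happen with algebraic parameters.

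Laurent and Nogueira answered in the negative for contracted rotations \cite{LN1}, and then for a family with two slopes \cite{LN2}. With Gaiv\~ao they treated general maps with two affine pieces \cite{GLN}. In these works one parameter is expressed by a Hecke-Mahler series, whose values are transcendental \cite{Ma,LvdP,BL}. Formulae for three pieces with a common slope are given in \cite{GHMN}. When all the pieces have the same slope, the numbers involved are power series whose coefficients code a rotation, and their transcendence was studied by Luca, Ouaknine and Worrell \cite{LOW}; see also \cite{Ng}. All of this is confined to affine branches. For non-affine branches, the closest results we know concern Sturmian continued fractions with integer partial quotients \cite{ADQZ}. We settle the question for the whole class of Definition 1.

We write $f(y^-)$ and $f(y^+)$ for one-sided limits, $\lf y\rf$ for the integer part, and $\|y\|$ for the distance from $y$ to $\Z$. The height of an algebraic number is its absolute logarithmic Weil height.

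\begin{definition}
Assume that $\rho$ is irrational. Set
$$
h(x)=\limsup_{n\to\infty}\,(F^n(x)-n\rho),\qquad \phi(y)=\max h^{-1}(y),\qquad \ell(y)=\phi(y)-\phi(y^-).
$$
\end{definition}

We recall in Lemma 2.1 that $\phi$ is a strictly increasing function relating $F$ to the rotation by $\rho$. Modulo $1$, the $\omega$-limit set of every orbit is the closure of $\phi(\R)$. Our main result is an arithmetic counterpart of Denjoy's theorem.

\begin{theorem}
Let $F$ be a piecewise M\"obius map with algebraic parameters and irrational rotation number. Then $\phi$ has only finitely many jumps in $[0,1)$. Hence the $\omega$-limit set of any orbit is a finite union of intervals, and never a Cantor set.
\end{theorem}

\begin{theorem}
Let $F$ be a piecewise M\"obius map with algebraic parameters. Assume that $F$ is injective or continuous, and that it is not a homeomorphism. Then its rotation number is rational.
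\end{theorem}

Homeomorphisms must be excluded, as shown by the piecewise affine examples of Boshernitzan \cite{Bos}. Theorem 2 contains the rationality theorems of \cite{LN1,LN2,GLN}. The simplest non-affine family to which it applies is given on $[0,1)$ by $F(x)=\delta+\lambda x/(1+\kappa x)$, where $0<\lambda<1+\kappa$.

A continuous map with $F(x+1)=F(x)+1$ which is not monotone has a rotation interval, namely the set of the numbers $\limsup F^n(x)/n$.

\begin{corollary}
Let $F$ be a continuous map which satisfies all the conditions of Definition 1, with algebraic parameters, except that it need not be monotone. If $F$ is not a homeomorphism, then both end points of its rotation interval are rational.
\end{corollary}

Our last statement is about numbers rather than maps.

\begin{theorem}
Let $G_0$ and $G_1$ be M\"obius maps with real algebraic coefficients. Assume that they are increasing contractions of a compact interval $I$ into itself, with distinct fixed points in $I$. Let $\theta\in(0,1)$ be irrational and put $\epsilon_n=\lf (n+1)\theta\rf-\lf n\theta\rf$. Then the number
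$$
\lim_{n\to\infty}G_{\epsilon_1}\circ G_{\epsilon_2}\circ\cdots\circ G_{\epsilon_n}(z),\qquad z\in I,
$$
is transcendental.
\end{theorem}

For affine maps this limit is essentially a value of the Hecke-Mahler series in two variables. Taking instead $G_\nu(x)=1/(a_\nu-x)$, with any two distinct algebraic numbers $a_0,a_1>2$, we obtain the transcendence of the continued fraction $1/(a_{\epsilon_1}-1/(a_{\epsilon_2}-\cdots))$.

The proof of Theorem 1 has two stages. We first show that a counterexample would have exactly self-similar combinatorics. The tool is a vanishing lemma modelled on the proof of Nishioka's theorem by Adamczewski and Faverjon \cite{AF}; related statements go back to Corvaja and Zannier \cite{CZ}. The idea of recovering the combinatorics from a candidate conjugation comes from \cite{Co,LN2}.

We then expand long products of the branches as series indexed by a plane lattice. The frames used for this purpose make the products diagonal up to unipotent jumps, as in the shear coordinates of Bonahon \cite{Bon} and the abelianization of Gaiotto, Moore and Neitzke \cite{GMN}. (The link between piecewise M\"obius circle maps and representations of surface groups is developed in \cite{GK}.) The new point is that all the exponents lie in an open quadrant, while those of one particular series come arbitrarily close to its boundary. This yields the algebraic independence required by Mahler's method. The argument relies on the combinatorics of a rotation. It does not cover interval maps modelled on interval exchanges of higher genus.

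Here is the plan. Section 2 deals with the function $\phi$, derives Theorem 2 and its corollary from Theorem 1, and begins the study of a counterexample. Section 3 contains the vanishing lemma, which is applied in Section 4 to obtain self-similarity (Proposition 4). The frames are built in Section 5 and the series in Section 6. Theorem 1 is proved in Section 7, and Theorem 3 in Section 8.

\section{The conjugation $\phi$}

\subsection{First properties}

\begin{lemma}
Let $F$ be piecewise M\"obius with irrational rotation number $\rho$.

(i) The function $h$ is continuous and non-decreasing, with $h(x+1)=h(x)+1$ and $h\circ F=h+\rho$. The function $\phi$ is strictly increasing and right continuous, and $h^{-1}(y)=[\phi(y^-),\phi(y)]$.

(ii) Put $B=h(\mathcal C)$, and let $g_y$ be the branch of $F$ immediately to the right of $\phi(y)$. It is an increasing M\"obius map, and
$$
\phi(y+\rho)=g_y(\phi(y)),\qquad g_{y+1}(x+1)=g_y(x)+1.
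$$
If $\beta<\beta'$ are consecutive points of $B$, then $g_y$ is independent of $y\in[\beta,\beta')$ and has no pole on $[\phi(\beta),\phi(\beta'^-)]$.

(iii) Modulo $1$, the $\omega$-limit set of every orbit is the complement of the open intervals $(\phi(y^-),\phi(y))$.
\end{lemma}

\begin{proof}
The oscillation of $F^n(x)-x$ is at most $1$, and $n\rho$ lies between its infimum and its supremum. So $h$ is finite. It is clearly non-decreasing and satisfies the two identities. Its image is therefore dense, so that $h$ is continuous. The assertions on $\phi$ follow.

When $x$ decreases to $\phi(y)$, the number $h(F(x))=h(x)+\rho$ tends to $y+\rho$ and stays greater than $y+\rho$. Hence $F(x)$ tends to $\phi(y+\rho)$ and stays greater than it. This shows that $g_y$ is not constant and that $g_y(\phi(y))=\phi(y+\rho)$. The interval $h^{-1}((\beta,\beta'))$ does not meet $\mathcal C$, and $F$ is bounded on it. This proves (ii).

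The point $F^n(x)$ lies in $h^{-1}(h(x)+n\rho)$. These intervals are pairwise disjoint modulo $1$, and the points $h(x)+n\rho$ accumulate modulo $1$ on both sides of every $y$. This gives (iii).
\end{proof}

\subsection{Proof of Theorem 2 and of its corollary}
We take Theorem 1 for granted in this subsection. Suppose that $\rho$ is irrational. If $F$ is injective and jumps at $c$, then $h$ is constant on $[F(c^-),F(c^+)]$. Since $F$ maps $h^{-1}(y)$ injectively into $h^{-1}(y+\rho)$, the function $\phi$ jumps at $h(c)+n\rho$ for all $n\ge1$. If $F$ is continuous and has a plateau, then $h$ takes a constant value $y$ on it. Since $F$ maps each $h^{-1}(y')$ onto $h^{-1}(y'+\rho)$, the function $\phi$ jumps at $y-n\rho$ for all $n\ge0$. Both cases contradict Theorem 1.

For the corollary, we use that the end points of the rotation interval are the rotation numbers of the continuous non-decreasing maps $x\mapsto\min_{x'\ge x}F(x')$ and $x\mapsto\max_{x'\le x}F(x')$, see \cite[Section 3.7]{ALM}. On each piece of $F$, these maps are the minimum or the maximum of the branch and of an algebraic constant. So they are piecewise M\"obius with algebraic parameters. Each of them is locally constant where it differs from $F$. As $F$ is not a homeomorphism, each of them has a plateau, and Theorem 2 applies.

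\subsection{A counterexample to Theorem 1}
From here to the end of Section 7, we assume that $F$ has algebraic parameters, that $\rho$ is irrational, and that $\phi$ has infinitely many jumps in $[0,1)$. We seek a contradiction.

We shall no longer use $F$, but only the data $(\rho,\phi,g_y,B)$. Besides the properties in Lemma 2.1, we need that the $g_y$ have algebraic coefficients and that $h^{-1}(\beta)$ contains an algebraic number for each $\beta\in B$. The \emph{reversed} data $(-\rho,\phi,g_{y-\rho}^{-1},B+\rho)$ have the same properties, because $h^{-1}(h(c)+\rho)$ contains the algebraic number $F(c^+)$ for $c\in\mathcal C$.

Put
$$
D(y)=g_y'(\phi(y)),\qquad D_n(y)=D(y)D(y+\rho)\cdots D(y+(n-1)\rho),\qquad \chi=-\int_0^1\log D(y)\,dy .
$$
The function $\log D$ is $1$-periodic and has bounded variation on a period. By equidistribution,
\begin{equation}\label{erg}
\log D_n(y)=-\chi n+o(n)\quad\text{uniformly in } y.
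\end{equation}
By the Denjoy-Koksma inequality \cite[Chapter VI]{He}, the error term is bounded when $n$ runs through the denominators $q_k$ of the convergents $p_k/q_k$ of $\rho$. A M\"obius map satisfies $g(x')-g(x)=(x'-x)\sqrt{g'(x)g'(x')}$ on any interval where it is increasing. Hence
\begin{equation}\label{gap}
\ell(y+n\rho)=\ell(y)\sqrt{D_n(y)D_n(y^-)}\qquad\text{if } y,y+\rho,\dots,y+(n-1)\rho\notin B.
\end{equation}

Call $y$ \emph{future-free} if $y+n\rho\notin B$ for all $n\ge0$, and \emph{past-free} if $y-n\rho\notin B$ for all $n\ge1$. A \emph{jump function} is a right continuous function of locally bounded variation whose Stieltjes measure is purely atomic.

\begin{lemma}
After reversing the data if necessary, we have $\chi>0$, the function $\phi$ jumps at some future-free point, it is continuous at every past-free point, and it is a jump function.
\end{lemma}

\begin{proof}
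Only finitely many points modulo $1$ are neither future-free nor past-free, and reversal exchanges the two notions. So we may assume that $\ell(y_0)>0$ for some future-free $y_0$. The sum of the jumps over a period is at most $1$, so $\ell(y_0+q_k\rho)$ tends to $0$. By \eqref{gap} this quantity is $\gg e^{-\chi q_k}$. Thus $\chi>0$. If $y$ is past-free, then $\ell(y-n\rho)=\ell(y)e^{\chi n+o(n)}$, which forces $\ell(y)=0$.

Let $m$ be the non-atomic part of the measure $d\phi$. The chain rule applied to $\phi(y+\rho)=g_y(\phi(y))$ gives $m(E+\rho)=\int_E D\,dm$ for every Borel set $E$. Therefore $m([0,1))=\int_{[0,1)}D_n\,dm$, and this tends to $0$.
\end{proof}

Set $L=\Z+\Z\rho$. In each class modulo $L$ which meets $B$, choose a past-free point of $B$. We get points $\beta_1,\dots,\beta_r$, and the numbers $\phi(\beta_i)=\phi(\beta_i^-)$ are algebraic. After translations we may assume that $\beta_1=0$ and $\phi(0)=0$. We enlarge $B$ so that, for some integer $J$,
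$$
B=\{\beta_i+n\rho+m\,;\ 1\le i\le r,\ 0\le n\le J,\ m\in\Z\}.
$$
Lemma 2.2 remains true. The jumps of $\phi$ occur only at the points $\beta_i+n\rho+m$ with $n\ge1$, and
\begin{equation}\label{small}
\ell(\beta_i+n\rho)\ll e^{-\chi n/2}.
\end{equation}

Let $A(y)$ be the matrix of $g_y$, normalized to have determinant $1$ and a positive denominator at $\phi(y)$. Put $A_n(y)=A(y+(n-1)\rho)\cdots A(y)$. Let $K$ be a real number field containing the entries of these matrices and the numbers $\phi(\beta_i)$. We use two facts about heights.

First, write $\Pi$ for the matrix of $x\mapsto x+1$. Then $\Pi^{-\lf y+n\rho\rf}A_n(y)\Pi^{\lf y\rf}$ is a product of $n$ matrices taken from a fixed finite set. Its entries have height $O(n)$. Consequently, if $y\in\beta_i+n\rho+\Z$ is bounded, then $\phi(y)$ and $\phi(y^-)$ lie in $K$ and have height $O(|n|+1)$.

Second, we have Liouville's inequality. If $P$ is a polynomial over $K$ of degree at most $N$ in $m$ variables, and if the coordinates of $z\in K^m$ have height at most $H$, then
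\begin{equation}\label{liou}
P(z)=0\quad\text{or}\quad \log|P(z)|\ge-[K:\Q]\,mNH-c(P).
\end{equation}

\begin{lemma}
There is $c>0$ such that $\|\beta_i-\beta_l+n\rho\|\ge c/(|n|+1)$ whenever $(i,n)\ne(l,0)$. In particular $q_{k+1}\ll q_k$.
\end{lemma}

\begin{proof}
For $n\ge1$, let $B_n$ be the set of the points $\beta_i+k\rho+m$ with $0\le k\le n$ and $m\in\Z$. Let $y<y'$ belong to $B_n$, with $y'-y<1$. The positive number $\phi(y'^-)-\phi(y)$ lies in $K$ and has height $O(n)$, so it is at least $e^{-O(n)}$. It is also the sum of the jumps of $\phi$ in $(y,y')$. By \eqref{small}, this interval contains a point of $B_{Cn}$, where $C$ is a fixed integer.

By induction, $(y,y')$ contains $r+1$ points of $B_{C'n}$, where $C'=C^{r+1}$. Two of them are congruent modulo $L$. So there is $k$ with
$$
0<k\le C'n\quad\text{and}\quad \|k\rho\|<y'-y.
$$
Taking $n=q_j$ and $y'-y=\|q_j\rho\|$, we find $q_{j+1}\le C'q_j$. Hence $\|k\rho\|\gg1/k$ for all $k\ge1$. The displayed inequalities now give $y'-y\gg1/n$ for every pair $y,y'$ as above.
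\end{proof}

\section{A vanishing lemma}

\begin{lemma}
Let $(N_k)$ tend to infinity, and let $z_k=(x_k,t_k)\in K^m\times K^{m'}$ have coordinates of height $O(N_k)$. Assume that $x_k$ converges to a point $x_\infty$ and that $|t_k|\le e^{-cN_k}$ for some $c>0$. Let
$$
f(x,t)=\sum_{\mathbf n}f_{\mathbf n}(x)\,t^{\mathbf n}
$$
be holomorphic near $(x_\infty,0)$, where $f_{\mathbf n}\in K[x]$ has degree at most $C(|\mathbf n|+1)$. If $N_k^{-1}\log|f(z_k)|$ tends to $-\infty$, then $f(z_k)=0$ for infinitely many $k$.
\end{lemma}

\begin{proof}
The ring $\mathcal O$ of holomorphic germs at $(x_\infty,0)$ is Noetherian. Consider the ideals for which there is a subsequence of $(z_k)$ on which each of their elements eventually vanishes. Let $\mathfrak q$ be maximal among them, and pass to the corresponding subsequence. By maximality, a germ outside $\mathfrak q$ is non-zero at $z_k$ for all large $k$. So $R=\mathcal O/\mathfrak q$ is a domain. We assume that $f\ne0$ in $R$ and derive a contradiction.

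Let $V_N$ be the image in $R$ of the polynomials of $K[x,t]$ of degree at most $N$. Then $\dim_KV_N\asymp N^d$, where $d$ is the transcendence degree of the image of $K[x,t]$. Fix a large integer $M$. For $n\le N$, consider the sums
$$
E=P_0+P_1f+\cdots+P_nf^n,
$$
where each $P_l$ runs through a $K$-space of polynomials of degree at most $N$ which maps bijectively onto $V_N$. The terms of $E$ of order less than $MN$ in $t$ form a polynomial of degree at most $(C+1)(M+1)N$. We ask that this polynomial vanish in $R$. These are $O((MN)^d)$ linear conditions on $\gg (n+1)N^d$ unknowns. So we can fix $n$, depending on $M$ only, such that a non-trivial solution exists for every $N\ge n$. It satisfies $E\in(t)^{MN}R$, where $(t)$ is the ideal generated by the coordinates of $t$.

Let $l$ be the least index with $P_l\ne0$. Then $E=f^lE'$ with $E'\in P_l+f\mathcal O$. By the Artin-Rees lemma there is $c_1$, independent of $N$, such that
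$$
(t)^{MN}R\cap f^lR\subset f^l\,(t)^{MN-c_1}R .
$$
As $R$ is a domain, $E'\in(t)^{MN-c_1}R$. Evaluating at $z_k$, and using the hypothesis on $f(z_k)$, we get
$$
\limsup N_k^{-1}\log|P_l(z_k)|\le-c\,(MN-c_1).
$$
But $P_l\notin\mathfrak q$, so $P_l(z_k)\ne0$ for large $k$. By \eqref{liou}, the left side is at least $-c_2N$, where $c_2$ depends only on the sequence $(z_k)$. This is absurd when $M>2c_2/c$ and $N$ is large.
\end{proof}

\section{Renormalization}

We begin with a general construction. Let $\delta,\delta'>0$ have an irrational ratio. Let $T$ be the bijection of $\Delta=[-\delta',\delta)$ given by
$$
T(y)=y+\delta\ \ \text{ if } y<0,\qquad T(y)=y-\delta'\ \ \text{ if } y\ge0.
$$
Let $y_1=0,y_2,\dots,y_r$ be points of $\Delta$ in distinct $T$-orbits. They cut $\Delta$ into right open intervals $\Delta_0,\dots,\Delta_r$, numbered from left to right. Let $\nu(i)$ be the index of the interval which begins at $y_i$. Define $v_n(y)$ by $T^{-n}y\in\Delta_{v_n(y)}$. Given strictly increasing contractions $G_0,\dots,G_r$ of a compact interval $I$ into itself, set
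\begin{equation}\label{Phi}
\Phi(y)=\lim_{n\to\infty}G_{v_1(y)}\circ\cdots\circ G_{v_n(y)}(z),\qquad z\in I.
\end{equation}
Then $\Phi(Ty)=G_\nu(\Phi(y))$ for $y\in\Delta_\nu$. Put $\xi_i=\Phi(y_i)$ and
$$
\omega_1=G_0G_{\nu(1)}(\xi_1)-G_rG_{\nu(1)-1}(\xi_1),\qquad
\omega_i=G_{\nu(i)}(\xi_i)-G_{\nu(i)-1}(\xi_i)\quad(i\ge2).
$$

\begin{lemma}
The function $\Phi$ is a jump function, continuous at the points $y_i$. The numbers $\omega_i$ are jumps of $\Phi$. If they all vanish, then $\Phi$ is constant. If they are non-negative and not all zero, then $\Phi$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $\Phi_n$ be the $n$-th function on the right side of \eqref{Phi}. It is a step function whose discontinuities are among the points $T^my_i$ with $1\le m\le n+1$. The differences $\Phi_{n+1}-\Phi_n$ are exponentially small and have $O(n)$ discontinuities, so their variations are summable. Hence $\Phi$ is a jump function, continuous outside the points $T^my_i$ with $m\ge1$.

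For $i\ge2$, the jump at $Ty_i$ is $\omega_i$. The point $Ty_1=-\delta'$ is an end point of $\Delta$, and we have
\begin{equation}\label{ends}
\Phi(-\delta')=G_{\nu(1)}(\xi_1),\qquad \Phi(\delta^-)=G_{\nu(1)-1}(\xi_1).
\end{equation}
So the jump at $T^2y_1=\delta-\delta'$ is $\omega_1$. Further along the orbit of $y_i$, the two one-sided values of $\Phi$ are transformed by the same map $G_\nu$. Thus the jumps keep the sign of $\omega_i$. The forward orbit of $y_i$ is dense, and the lemma follows.
\end{proof}

We return to our counterexample.

\begin{proposition}
The number $\rho$ is quadratic and the $\beta_i$ belong to $\Q(\rho)$. There is $\lambda>1$ in $\Q(\rho)$, with conjugate $\lambda^{-1}$, such that $\lambda L=L$ and $\lambda(\beta_i+L)=\beta_i+L$ for all $i$.
\end{proposition}

\begin{proof}
{\it The first return maps.} Let $k$ be large and even. Put $q=q_k$, $\delta=q_k\rho-p_k$ and $\delta'=p_{k+1}-q_{k+1}\rho$. By Lemma 2.3, $\delta\asymp\delta'\asymp1/q$. The first return map of the rotation to $\Delta$ modulo $1$ is the map $T$ above, with return times $q_k$ and $q_{k+1}$. Let $y_i\in\Delta$ be congruent to $\beta_i-m_i\rho$ modulo $1$, with $m_i\ge0$ minimal. Thus $y_1=0$ and $m_i<q_{k+1}$.

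As $k$ is large, $B\cap\Delta=\{0\}$. So the orbit of a point $y\in\Delta$ meets $B$ before its return only if $y$ is one of the $y_i$. Composing the maps $g_y$ until the return, and subtracting $p_k$ or $p_{k+1}$, we obtain M\"obius maps $G_\nu$ with
$$
\phi(Ty)=G_\nu(\phi(y))\qquad\text{for } y\in\Delta_\nu.
$$
Put $\xi_i=\phi(y_i)$. Note that $\phi$ is continuous at the past-free point $y_i$.

By Lemma 2.3, the points $\beta_i+n\rho$ with $n\ge1$ which lie in $\Delta+\Z$ have $n\gg q$. By \eqref{small}, $|\phi|\le e^{-cq}$ on $\Delta$ for some $c>0$. Let $y\in\Delta_\nu$ have return time $n$. At the point $\phi(y)$ we have $G_\nu'=D_n(y)\le e^{-\chi q/2}$ and
$$
\frac{G_\nu''}{G_\nu'}=\sum_{m<n}\frac{g''_{y+m\rho}}{g'_{y+m\rho}}\big(\phi(y+m\rho)\big)\,D_m(y)=O(1).
$$
So the pole of $G_\nu$ stays away from $0$. Decreasing $c$ if necessary, we can write
\begin{equation}\label{G}
G_\nu(z)=\pi_\nu+\frac{\tau_\nu z}{1+\eta_\nu z},\qquad |\eta_\nu|\le C_0-1,\qquad |\pi_\nu|,\ |\tau_\nu|,\ |\xi_i|\le e^{-cq},
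\end{equation}
with $C_0$ independent of $k$. All these numbers lie in $K$ and have height $O(q)$.

For any complex parameters with $|\eta_\nu|\le C_0$ and with $\pi_\nu,\tau_\nu$ small, the maps \eqref{G} send the disc $|z|\le1/(2C_0)$ into itself, with Lipschitz constants at most $4|\tau_\nu|$. We let $I$ be the real diameter of this disc. Then the restriction of $\phi$ to $\Delta$ is the function \eqref{Phi} attached to $T$, the $y_i$ and the $G_\nu$. It is strictly increasing. By Lemma 4.1, the $\omega_i$ are non-negative and not all zero.

\smallskip
{\it Passing to a limit.} Put $\alpha=\delta/(\delta+\delta')$ and $\bar y_i=y_i/(\delta+\delta')$. Let $m,m'$ be integers with $|m'|\le|m|+2$. The number $y_i-y_l+m\delta+m'(\delta+\delta')$ is congruent modulo $1$ to $\beta_i-\beta_l+n\rho$, where $|n|\ll(|m|+1)q$. So Lemma 2.3 gives
$$
\|\bar y_i-\bar y_l+m\alpha\|\gg\frac1{|m|+1}\qquad\text{for }(i,m)\neq(l,0),
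$$
uniformly in $k$. We pass to a subsequence of indices $k$ along which the order of the $y_i$ is fixed and $\alpha$, $\bar y_i$, $\eta_\nu$ converge. The inequality holds in the limit. We get a map $T_\infty$ of the same kind on $\Delta^\infty=[\alpha_\infty-1,\alpha_\infty)$, with $\alpha_\infty$ irrational and with marked points $y_i^\infty$ in distinct orbits. The backward orbit of $y_i^\infty$ avoids the end points of the intervals $\Delta_\nu^\infty$. Hence, for each fixed $n$, the first $n$ terms of the backward itineraries of $y_i$ and $y_i^\infty$ agree when $k$ is large.

\smallskip
{\it Applying the vanishing lemma.} Let $\Phi_\infty$ be the function \eqref{Phi} built from $T_\infty$, the $y_i^\infty$ and the maps \eqref{G}. Regard $f_i=\Phi_\infty(y_i^\infty)-\xi_i$ as a function of the variables $x=(\eta_\nu)$ and $t=(\pi_\nu,\tau_\nu,\xi_l)$. It does not depend on $k$, and it is holomorphic for $|\eta_\nu|<C_0$ and $t$ small. Since $G_\nu(z)=\pi_\nu+\tau_\nu\sum_{m\ge0}(-\eta_\nu)^mz^{m+1}$, the coefficient of $t^{\mathbf n}$ in $f_i$ is a polynomial in $x$ over $\Z$ of degree at most $|\mathbf n|$.

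At the parameters of index $k$, the agreement of the itineraries gives $|f_i|\ll(4e^{-cq})^n$ for each fixed $n$ and all large $k$. We apply Lemma 3.1 to $f_1,\dots,f_r$ in turn, with $N_k=q_k$. We find infinitely many $k$ for which
\begin{equation}\label{exact}
\Phi_\infty(y_i^\infty)=\xi_i\qquad(1\le i\le r).
\end{equation}

\smallskip
{\it Comparing the combinatorics.} Fix such a $k$. The numbers $\omega_i$ depend only on the $G_\nu$ and the $\xi_i$. By \eqref{exact}, they are the same for $\Phi_\infty$ as for $\phi$. So $\Phi_\infty$ is strictly increasing. By \eqref{ends} and \eqref{exact}, its one-sided values at the ends of $\Delta_\nu^\infty$ are those of $\phi$ at the ends of $\Delta_\nu$.

Let $y$ be interior to $\Delta_\nu^\infty$. It follows that $y'=h(\Phi_\infty(y))$ is interior to $\Delta_\nu$. The map $G_\nu$ sends $h^{-1}(y')$ onto $h^{-1}(Ty')$, so $h(\Phi_\infty(T_\infty y))=Ty'$. Choose $y$ outside the orbits of the marked points. Then $y$ under $T_\infty$ and $y'$ under $T$ have the same forward itinerary. Comparing frequencies, we find $|\Delta_\nu|/|\Delta|=|\Delta_\nu^\infty|$ for all $\nu$. Thus $\alpha=\alpha_\infty$ and $\bar y_i=y_i^\infty$.

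Now take two such indices. In going from the smaller to the larger one, the numbers $\delta,\delta',y_1,\dots,y_r$ are all divided by the same $\lambda>1$. Since $L=\Z\delta+\Z\delta'$ at both indices, $\lambda L=L$. So $\rho$ is quadratic and $\lambda\in\Q(\rho)$ has norm $\pm1$. Since $y_i$ and $y_i/\lambda$ both lie in $\beta_i+L$, we have $\beta_i\in\Q(\rho)$ and $\lambda(\beta_i+L)=\beta_i+L$. Finally we replace $\lambda$ by $\lambda^2$.
\end{proof}

\section{The two invariant directions}

Jump functions are stable under sums, products, composition with smooth functions, and series which converge uniformly and in variation. Let $A_{21}(y)$ be the lower left entry of $A(y)$, which is $1$-periodic. Put
$$
\kappa(y)=-\sum_{n\ge0}A_{21}(y+n\rho)\,D(y+n\rho)^{1/2}\,D_n(y).
$$
By \eqref{erg}, the $n$-th term has supremum and variation $O((n+1)e^{-\chi n/2})$ on a period. So $\kappa$ is a periodic jump function. Define the column vectors
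$$
e_1=\binom10,\qquad u_0(y)=\binom{\phi(y)}1,\qquad s_0(y)=e_1+\kappa(y)u_0(y).
$$
We have $\det(s_0,u_0)=1$ and $A(y)e_1=D(y)^{1/2}e_1+A_{21}(y)u_0(y+\rho)$. It follows that
\begin{equation}\label{eigen}
A(y)u_0(y)=D(y)^{-1/2}u_0(y+\rho),\qquad A(y)s_0(y)=D(y)^{1/2}s_0(y+\rho).
\end{equation}
We now rescale these vectors so that the multiplier becomes a step function.

\begin{lemma}
There is a positive jump function $w$, with $w(y+1)/w(y)$ constant, such that $u=u_0/w$ and $s=ws_0$ have the following properties.

(i) The functions $w$ and $u$ are continuous at past-free points, and $s$ is continuous at future-free points.

(ii) We have $A(y)u(y)=a(y)u(y+\rho)$ and $A(y)s(y)=a(y)^{-1}s(y+\rho)$, where $a$ is positive, $1$-periodic, right continuous, and constant between consecutive points of $B$.
\end{lemma}

\begin{proof}
Let $y$ be future-free, so that $A_n(y^-)=A_n(y)$. By \eqref{eigen}, $\det(s_0(y),s_0(y^-))$ is the product of $\sqrt{D_n(y)D_n(y^-)}$ by a bounded quantity. So it is zero. Hence $s_0(y^-)=\varrho(y)s_0(y)$, where
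$$
\varrho(y)=\det(s_0(y^-),u_0(y))=1-\kappa(y^-)\ell(y).
$$
By \eqref{eigen}, $\varrho(y+n\rho)$ has a constant sign for $n\ge0$. It tends to $1$, so $\varrho(y)>0$. The sum of $|\log\varrho(y)|$ over the future-free points of a period is finite. Let $\log w$ be a jump function with these jumps $\log\varrho(y)$ and no others. Then (i) holds, because $\ell(y)=0$ at past-free points.

The identities in (ii) hold with the periodic jump function $a(y)=D(y)^{-1/2}w(y+\rho)/w(y)$. If $y\notin B$, then $A$ is continuous at $y$, and the points $y$ and $y+\rho$ are both past-free or both future-free. By (i), $a$ is continuous at $y$. A jump function without jumps on an interval is constant there.
\end{proof}

Put $a_n(y)=a(y)\cdots a(y+(n-1)\rho)$ and $a_{-n}(y)=a_n(y-n\rho)^{-1}$ for $n\ge0$. Put also
$$
\kappa_i=\kappa(\beta_i),\qquad \kappa_i^-=\kappa(\beta_i^-),\qquad \mu_i=a_{J+1}(\beta_i)/a_{J+1}(\beta_i^-).
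$$

\begin{lemma}
There are real numbers $b_i,b_i'$ such that, for $y_0\in\beta_i+\Z$ and $y=y_0+n\rho$,
$$
\begin{aligned}
u(y)-u(y^-)&=b_i\,\big(w(y_0)a_n(y_0)\big)^{-2}\,s(y)&&\text{if } n>J,\\
s(y)-s(y^-)&=b_i'\,\big(w(y_0)a_n(y_0)\big)^{2}\,u(y)&&\text{if } n\le0.
\end{aligned}
$$
The numbers $\mu_i,\kappa_i^-,b_i,b_i'$ belong to $K(\kappa_i)$, and the $b_i$ are not all zero.
\end{lemma}

\begin{proof}
By periodicity we may take $y_0=\beta_i$. Write $u_0=u_0(\beta_i)$, $A^+=A_{J+1}(\beta_i)$ and $A^-=A_{J+1}(\beta_i^-)$. Their entries lie in $K$.

For $n=0$ the second formula holds with $b_i'=\kappa_i-\kappa_i^-$. For $n=J+1$, the vector $s$ is continuous at $y$ and $\det(s,u)=1$. So the jump of $u$ equals $\det(u(y),u(y^-))\,s(y)$. By Lemma 5.1 (ii), this gives the first formula with $b_i=\mu_i\det(A^+u_0,A^-u_0)$. The other values of $n$ follow from Lemma 5.1 (ii), since $A$ and $a$ are continuous outside $B$.

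The continuity of $s$ at $\beta_i+(J+1)\rho$ reads $A^-s_0(\beta_i^-)=\mu_iA^+s_0(\beta_i)$. Taking the determinant with $A^-u_0$, we get $\mu_i^{-1}=\det(A^+s_0(\beta_i),A^-u_0)\in K+K\kappa_i$. The same relation then gives $\kappa_i^-\in K(\kappa_i)$. Finally, if all the $b_i$ were zero, then $\phi$ would be continuous at every future-free point, contrary to Lemma 2.2.
\end{proof}

\section{Series attached to the lattice of break points}

\subsection{The lattice}
Let $S$ be the union of the classes $\beta_i+L$, and let $\Gamma\subset\Q(\rho)$ be the group generated by $S$. By Proposition 4, $\lambda S=S$. For $\gamma\in\Q(\rho)$, with conjugate $\bar\gamma$, put
$$
\gamma^*=\bar\gamma/(\rho-\bar\rho).
$$
We identify $\gamma$ with the point of abscissa $\gamma$ and ordinate $\gamma^*$. Then $\Gamma$ is a lattice in the plane, on which both coordinates are injective. We write $\gamma\succ\gamma'$ when $\gamma>\gamma'$ and $\gamma^*>\gamma'^*$. A \emph{strip} is a set of points whose abscissa lies in a given compact interval of positive length. The differences between consecutive ordinates of the points of $S$ in a strip are bounded below, since $|\gamma\gamma^*|\gg1$ on $\Gamma\setminus\{0\}$. They are bounded above by the minimality of the rotation.

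For $\sigma\in S$, define $i(\sigma)$, the integer $n(\sigma)$ and the point $\hat\sigma$ by
$$
\hat\sigma=\sigma+n(\sigma)\rho\in\beta_{i(\sigma)}+\Z .
$$
Then $x+n\rho\in B$ if and only if $x\in S$ and $n(x)\le n\le n(x)+J$. Moreover $n(\sigma)=\sigma^*+O(1+|\sigma|)$.

Put $\sigma_j=\lambda^{-j}\sigma$. Uniformly for $\sigma\in S$ in a given strip, $n(\sigma_j)=\lambda^j\sigma^*+O(1)$. So, when $j$ is large in terms of the strip, any two points of $S$ in the strip satisfy
\begin{equation}\label{order}
\sigma^*<\sigma'^*\quad\Longrightarrow\quad n(\sigma_j)+J<n(\sigma'_j).
\end{equation}
For $\sigma,\sigma'\in S$ we define
$$
t_0(\sigma,\sigma')=a_{n(\sigma')-n(\sigma)}(\hat\sigma)\,\frac{w(\hat\sigma)}{w(\hat\sigma')},\qquad t_j(\sigma,\sigma')=t_0(\sigma_j,\sigma'_j).
$$
Sequences indexed by $j$ will be identified when they agree for large $j$.

\begin{lemma}
(i) We have $t_j(\sigma+l,\sigma'+l)=t_j(\sigma,\sigma')$ for $l\in L$. For large $j$,
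$$
t_j(\sigma,\sigma'')=t_j(\sigma,\sigma')\,t_j(\sigma',\sigma'')\prod_\zeta\mu_{i(\zeta)}^{\pm1}.
$$
Here $\zeta$ runs through the points of $S$ with abscissa in the left open interval bounded by $\sigma$ and $\sigma'$, and with ordinate in the right open interval bounded by $\sigma'^*$ and $\sigma''^*$. The sign does not depend on $j$.

(ii) Uniformly for $\sigma,\sigma'$ in a given strip, $\log t_j(\sigma,\sigma')=(\chi/2+o(1))\,\lambda^j(\sigma'^*-\sigma^*)$.

(iii) There are $\Q$-linear maps $\Theta_j:\Q(\rho)\to\R$ such that $\Theta_j(\gamma)=\frac\chi2\lambda^j\gamma^*+o(\lambda^j)$ for each $\gamma$, and
$$
t_j(\sigma,\sigma')=c\,\varrho^{\,j}\exp\Theta_j(\sigma'-\sigma)
$$
for large $j$, with $c,\varrho>0$ depending on $\sigma,\sigma'$.
\end{lemma}

\begin{proof}
The invariance under $L$ follows from the periodicity of $a$ and the constancy of $w(y+1)/w(y)$. Put $n'=n(\sigma'_j)$ and $n''=n(\sigma''_j)$. The quotient of $t_j(\sigma,\sigma'')$ by $t_j(\sigma,\sigma')t_j(\sigma',\sigma'')$ is
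$$
a_{n''-n'}(\sigma_j+n'\rho)\,/\,a_{n''-n'}(\sigma'_j+n'\rho).
$$
Up to inversion, this is the product of the ratios $a(y)/a(y^-)$ at the points $y=x+n\rho\in B$ with $x$ between $\sigma_j$ and $\sigma'_j$, and $n$ between $n'$ and $n''$. By \eqref{order}, the $J+1$ points attached to a given $x=\zeta_j$ occur all together or not at all. They contribute $\mu_{i(\zeta)}$. This proves (i).

We have $a_n(y)=D_n(y)^{-1/2}w(y+n\rho)/w(y)$, and $w(y)/w(y')$ is bounded when $|y-y'|\le1$. So (ii) follows from \eqref{erg}.

For (iii), let $\Lambda(\sigma,\sigma')$ be the sequence $(\log t_j(\sigma,\sigma'))_j$. Write $\equiv$ for equality up to a constant sequence. By (i), $\Lambda$ is invariant under $L$ and $\Lambda(\sigma,\sigma'')\equiv\Lambda(\sigma,\sigma')+\Lambda(\sigma',\sigma'')$. Hence, for $l\in L$, the class of $\Lambda(\sigma,\sigma+l)$ is independent of $\sigma$ and additive in $l$. Choosing representatives on a basis of $L$, we get a $\Q$-linear map $\Theta=(\Theta_j)$ with $\Theta(l)\equiv\Lambda(\sigma,\sigma+l)$. Its asymptotic behaviour follows from (ii).

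The class of $\Lambda'(\sigma,\sigma')=\Lambda(\sigma,\sigma')-\Theta(\sigma'-\sigma)$ depends only on $\sigma$ and $\sigma'$ modulo $L$. The shift $j\mapsto j+1$ changes $\Lambda(\sigma,\sigma')$ into $\Lambda(\lambda^{-1}\sigma,\lambda^{-1}\sigma')$. Hence it changes $\Theta(\gamma)$ into $\Theta(\lambda^{-1}\gamma)$, up to a constant. As $\lambda^{-1}\sigma\in\sigma+L$, the shift preserves the class of $\Lambda'(\sigma,\sigma')$. So this sequence is an affine function of $j$ for large $j$.
\end{proof}

\subsection{Asymptotic series}
Let $\mathcal E$ be the ring of the sequences which are finite sums $\sum c_m\varrho_m^{\,j}$, with $c_m\in\R$ and $\varrho_m>0$. A non-zero element of $\mathcal E$ has absolute value $e^{O(j)}$ for large $j$, from above and from below. In particular $\mathcal E$ is a domain.

Let $\mathcal A$ be the ring of formal series $\sum_{\gamma\in\Gamma}c_\gamma z^\gamma$, with $c_\gamma\in\mathcal E$, whose support lies in a strip and has ordinates bounded below. Such a series has finitely many terms below any given ordinate, and $\mathcal A$ is a domain. We call $c_\gamma z^\gamma$ a \emph{monomial of degree $\gamma$}. We say that the series is the \emph{expansion} of a real sequence $(x_j)$ if, for every real $Y$,
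$$
\limsup_{j\to\infty}\ \lambda^{-j}\log\Big|x_j-\sum_{\gamma^*<Y}c_\gamma(j)\,e^{-\Theta_j(\gamma)}\Big|\le-\frac\chi2\,Y .
$$
Expansions can be added and multiplied. If $(x_j)$ has a non-zero expansion, and $\gamma$ is the point of its support with least ordinate, then
\begin{equation}\label{lead}
x_j\neq0\ \text{ for large } j,\qquad \lim_{j\to\infty}\lambda^{-j}\log|x_j|=-\frac\chi2\,\gamma^*.
\end{equation}
By Lemma 6.1, the expansion of $t_j(\sigma,\sigma')$ is an invertible monomial $t(\sigma,\sigma')$ of degree $\sigma-\sigma'$. The relations in Lemma 6.1 (i) hold for these monomials. Let $\mathcal D$ be the subfield of the fraction field of $\mathcal A$ generated over $K$ by the $\kappa_i$ and all the $t(\sigma,\sigma')$.

\subsection{Edges}
An \emph{edge} is a pair $e=(\sigma,\sigma')$ of points of $S$ such that $\sigma'\succ\sigma$ and no $\zeta\in S$ satisfies $\sigma'\succ\zeta\succ\sigma$. Every $\zeta\in S$ with $\sigma<\zeta<\sigma'$ is then either \emph{low}, meaning $\zeta^*<\sigma^*$, or \emph{high}, meaning $\zeta^*>\sigma'^*$. Put $t_e=t(\sigma,\sigma')$ and $\kappa_e=\kappa_{i(\sigma)}$.

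For large $j$, let $H=A_{n(\sigma'_j)-n(\sigma_j)}(\hat\sigma_j)$. Define the numbers $P_e(j),Q_e(j),X_e(j)$ by
$$
Hu_0(\hat\sigma_j)=X_e(j)\,e_1+P_e(j)\,u_0(\hat\sigma'_j),\qquad He_1\in\R e_1+Q_e(j)\,u_0(\hat\sigma'_j).
$$
Since $\phi(\hat\sigma_j)\in\phi(\beta_{i(\sigma)})+\Z$, and similarly for $\sigma'$, the remark on heights in Section 2.3 shows that
\begin{equation}\label{height}
P_e(j),\ Q_e(j),\ X_e(j)\ \text{ lie in $K$ and have height } O(\lambda^j).
\end{equation}

\begin{lemma}
These three sequences have expansions of the form
$$
P_e=t_e(1+\cdots),\qquad Q_e=t_e(-\kappa_e+\cdots),\qquad X_e=-t_e\sum_{\zeta\ \mathrm{low}}b_{i(\zeta)}\,t(\zeta,\sigma')^{-2}(1+\cdots),
$$
where the dots stand for series supported in the quadrant $\{\gamma\succ0\}$.

Moreover, there are a finite set $\mathcal G\subset\mathcal D$ of monomials and a constant $C$ with the following property. In each of the three expansions, the term of degree $\gamma$ is a $\Z$-linear combination of products of at most $C(\gamma^*+C)$ elements of $\mathcal G$.
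\end{lemma}

\begin{proof}
Fix a large $j$ and put $n'=n(\sigma'_j)$. Multiplying $w$ by a constant changes neither $a$ nor $t_j$, so we may assume that $w(\hat\sigma'_j)=1$. For $\sigma_j\le x<\sigma'_j$, put
$$
U(x)=u(x+n'\rho),\qquad V(x)=s(x+n'\rho).
$$
Their limits at $\sigma'_j$ are $U_1=u_0(\hat\sigma'_j)$ and $V_1=e_1+\kappa^-U_1$, where $\kappa^-=\kappa^-_{i(\sigma')}$. By Lemma 5.1, with $t=t_j(\sigma,\sigma')$,
\begin{equation}\label{Hus}
Hu_0(\hat\sigma_j)=t\,U(\sigma_j),\qquad Hs_0(\hat\sigma_j)=t^{-1}V(\sigma_j).
\end{equation}

Inside the interval, the jump functions $U$ and $V$ are continuous except at the points $\zeta_j$ with $\zeta$ low or high. By \eqref{order} and Lemmas 5.1 and 5.2, only $U$ jumps at a low point and only $V$ jumps at a high point. More precisely,
$$
U(x)=U_1-\sum_{\zeta\ \mathrm{low},\ \zeta_j>x}\varepsilon_\zeta V(\zeta_j),\qquad
V(x)=V_1-\sum_{\zeta\ \mathrm{high},\ \zeta_j>x}\varepsilon_\zeta U(\zeta_j),
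$$
where $\varepsilon_\zeta=b_{i(\zeta)}t_j(\zeta,\sigma')^{-2}$ for $\zeta$ low and $\varepsilon_\zeta=b'_{i(\zeta)}t_j(\zeta,\sigma')^{2}$ for $\zeta$ high. By Lemma 6.1 (ii), for each $\eta>0$ and all large $j$, we have
\begin{equation}\label{eps}
|\varepsilon_\zeta|\le\exp\big(-(\chi-\eta)\lambda^j|\zeta^*-\sigma'^*|\big)\qquad\text{for all such }\zeta.
\end{equation}
In particular $\sum|\varepsilon_\zeta|<1$, and we may iterate the two equations. We find
$$
U(\sigma_j)=\alpha_1U_1+\alpha_2V_1,\qquad V(\sigma_j)=\alpha_3U_1+\alpha_4V_1.
$$
Each $\alpha_m$ is a sum of products $(-1)^k\varepsilon_{\zeta^{(1)}}\cdots\varepsilon_{\zeta^{(k)}}$ over the chains $\sigma<\zeta^{(1)}<\cdots<\zeta^{(k)}<\sigma'$ in which low and high points alternate. For $\alpha_1$ and $\alpha_2$ the chains begin with a low point, and for $\alpha_3$ and $\alpha_4$ with a high point. The length $k$ is even for $\alpha_1$ and $\alpha_4$, the empty chain being allowed, and odd for $\alpha_2$ and $\alpha_3$. Since $e_1=s_0(\hat\sigma_j)-\kappa_eu_0(\hat\sigma_j)$, formula \eqref{Hus} gives
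\begin{equation}\label{PQX}
P_e=t(\alpha_1+\kappa^-\alpha_2),\qquad X_e=t\alpha_2,\qquad Q_e=t^{-1}(\alpha_3+\kappa^-\alpha_4)-\kappa_eP_e .
\end{equation}

Now let $j$ vary. The expansion of $\varepsilon_\zeta$ is a monomial, possibly zero, of degree $2(\sigma'-\zeta)$ if $\zeta$ is low and $2(\zeta-\sigma')$ if $\zeta$ is high. The degree of a chain thus has ordinate $2\sum_m|(\zeta^{(m)})^*-\sigma'^*|$. Only finitely many chains have ordinate less than $Y$. By \eqref{eps}, the other ones contribute at most
$$
e^{-(\chi/2-\eta)\lambda^jY}\prod_\zeta\big(1+e^{-\eta\lambda^j|\zeta^*-\sigma'^*|}\big)\le2e^{-(\chi/2-\eta)\lambda^jY}
$$
for large $j$. So the formal sums over chains give the expansions of the $\alpha_m$, once we know that their degrees lie in a strip.

To locate these degrees, group each low point $\zeta$ of a chain with the high point $\zeta'$ which follows it, if there is one. The pair contributes $2(\zeta'-\zeta)\succ0$. A final low point $\zeta$ contributes $2(\sigma'-\zeta)\succ0$. An initial high point $\zeta'$, taken together with a factor $t^{-2}$, contributes $2(\zeta'-\sigma)\succ0$. The factor $t^{-2}$ alone has degree $2(\sigma'-\sigma)\succ0$. Therefore $\alpha_1-1$, $\alpha_2$, $t^{-2}\alpha_3$ and $t^{-2}\alpha_4$ are supported in the quadrant, with abscissas at most $2(\sigma'-\sigma)$. Collecting the chains of $\alpha_2$ according to their last point, and using \eqref{PQX}, we obtain the first assertion.

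For the second one, join a low or high point $\zeta$ to $\sigma'$ through the successive points of $S$ in the strip $[\sigma,\sigma']$, ordered by their ordinates. There are $O(|\zeta^*-\sigma'^*|)$ steps. They have bounded size, so they fall into finitely many classes modulo $L$. By Lemma 6.1 (i), $t(\zeta,\sigma')$ is the product of the monomials of these steps and of at most one factor $\mu_i^{\pm1}$ per step. Let $\mathcal G$ consist of the monomials of the steps, of $t_e$, of the $\mu_i$, of their inverses, and of the $b_i,b_i',\kappa_i,\kappa_i^-$. It lies in $\mathcal D$ by Lemma 5.2. A chain of ordinate $Y$ gives, up to sign, a product of $O(Y)$ elements of $\mathcal G$. We conclude by \eqref{PQX}.
\end{proof}

\section{Proof of Theorem 1}

Any two points of $S$ have a common upper bound in $S$ for the order $\succ$. Two comparable points are joined by a finite chain of edges, since $S$ is discrete. So the edges connect $S$. As $S$ is finite modulo $L$ and $L$ is finitely generated, there is a finite set $\mathcal M$ of edges whose translates under $L$ connect $S$. We enlarge it so that each class $\beta_i+L$ contains the origin of an edge of $\mathcal M$.

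By Lemma 6.1 (i), every $t(\sigma,\sigma')$ is a product of powers of the $\mu_i$ and of the $t_e$ with $e\in\mathcal M$. By Lemma 5.2, the field $\mathcal D$ is thus generated over $K$ by the monomials $t_e$ and $-\kappa_et_e$ with $e\in\mathcal M$. Choose among them a transcendence basis $d_1,\dots,d_m$ of $\mathcal D$ over $K$. Let $W_1,\dots,W_m\in\mathcal A$ be the corresponding series $P_e$ or $Q_e$. By Lemma 6.2,
\begin{equation}\label{W}
W_l=d_l+\text{terms of degree}\succ\deg d_l .
\end{equation}
Fix one edge $e=(\sigma,\sigma')$ and put $X=X_e$.

\begin{lemma}
The series $W_1,\dots,W_m,X$ are algebraically independent over $K$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ and a non-zero series $f\in\mathcal A$, let $v_\epsilon(f)$ be the minimum of $\gamma+\epsilon\gamma^*$ on the support of $f$. This is a valuation on $\mathcal A$.

Let $R$ be a non-zero polynomial over $K$ in $m$ variables. Write $R=\sum R_\gamma$, where $R_\gamma$ gathers the terms which have degree $\gamma$ after substitution of $d_1,\dots,d_m$. If $R_\gamma\ne0$, then $R_\gamma(d)$ is a non-zero monomial of degree $\gamma$, because the $d_l$ are algebraically independent. By \eqref{W}, $R_\gamma(W)-R_\gamma(d)$ has only terms of degree $\succ\gamma$. Hence $R(W)\neq0$, and for every $\epsilon>0$,
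\begin{equation}\label{vR}
v_\epsilon(R(W))=\min\{\gamma+\epsilon\gamma^*\,;\ R_\gamma\ne0\}.
\end{equation}

Let $Z$ be the set of low points $\zeta$ with $b_{i(\zeta)}\neq0$. In the formula for $X/t_e$ given by Lemma 6.2, the monomials attached to the points of $Z$ are non-zero and have distinct degrees $2(\sigma'-\zeta)$. The dots only produce terms with a larger value of $\gamma+\epsilon\gamma^*$. Therefore
$$
\psi(\epsilon):=v_\epsilon(X/t_e)=2\min_{\zeta\in Z}\big((\sigma'-\zeta)+\epsilon(\sigma'^*-\zeta^*)\big).
$$
Some $b_i$ is non-zero, and the points of $\beta_i+L$ with ordinate less than $\sigma^*$ have dense abscissas. So $Z$ contains points with abscissa arbitrarily close to $\sigma'$, and $\psi(\epsilon)$ tends to $0$ with $\epsilon$. On the other hand, for any $Y$, only finitely many $\zeta\in Z$ satisfy $\sigma'^*-\zeta^*\le Y$, and each of them has $\sigma'-\zeta>0$. So $\psi(\epsilon)/\epsilon$ tends to infinity. Thus $\psi$ cannot agree with an affine function of $\epsilon$ along a sequence tending to $0$. The same is true of $v_\epsilon(X)$, which differs from $\psi(\epsilon)$ by an affine function.

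Suppose now that $\sum_lR_l(W)X^l=0$, where the polynomials $R_l$ are not all zero. For each $\epsilon$, two of the non-zero terms have the same valuation. By \eqref{vR}, $v_\epsilon(X)$ then equals the value at $\epsilon$ of one of finitely many affine functions. This is a contradiction.
\end{proof}

We can now conclude. Let $\mathcal G\subset\mathcal D$ be the union of the sets given by Lemma 6.2 for the edges which we use. Since $\mathcal D$ has transcendence degree $m$, the products of at most $n$ elements of $\mathcal G$ span a $K$-space of dimension $O(n^m)$.

Fix a large integer $M$. Let $R$ be a polynomial over $K$ in $m+1$ variables, of degree at most $N$. By Lemma 6.2, the sum of the terms of $R(W,X)$ with ordinate less than $MN$ is a $K$-linear combination of products of $O(MN)$ elements of $\mathcal G$. Its vanishing amounts to $O((MN)^m)$ linear conditions over $K$ on the coefficients of $R$. The number of these coefficients exceeds $N^{m+1}/(m+1)!$. So, when $N$ is large, there is $R\ne0$ such that $R(W,X)$ has no term of ordinate less than $MN$. By Lemma 7.1, the series $R(W,X)$ is not zero.

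This series is the expansion of the sequence
$$
x_j=R\big(W_1(j),\dots,W_m(j),X(j)\big),
$$
where $W_l(j)$ and $X(j)$ are the corresponding numbers in \eqref{height}. By \eqref{lead}, $x_j\ne0$ for large $j$ and
$$
\lim_{j\to\infty}\lambda^{-j}\log|x_j|\le-\frac\chi2\,MN.
$$
By \eqref{liou} and \eqref{height}, the same limit is at least $-C_1N$, where $C_1$ depends neither on $M$ nor on $N$. Choosing $M>2C_1/\chi$, we reach a contradiction. So $\phi$ has finitely many jumps in $[0,1)$. The assertion on limit sets follows from Lemma 2.1 (iii). \qed

\section{Sturmian compositions}

We prove Theorem 3. Apply the construction of Section 4 with $r=1$, $\delta=\theta$ and $\delta'=1-\theta$. For $n\ge1$, the point $T^{-n}0$ is congruent to $-n\theta$ modulo $1$. It lies in $\Delta_0=[\theta-1,0)$ exactly when $\epsilon_n=0$. So the limit in Theorem 3 is $\xi=\Phi(0)$, and
$$
\omega_1=G_0G_1(\xi)-G_1G_0(\xi).
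$$
If $\omega_1=0$, then $\Phi$ is constant by Lemma 4.1. Its value is a common fixed point of $G_0$ and $G_1$, which is excluded. Conjugating by $x\mapsto-x$ if necessary, we may assume that $\omega_1>0$. Then $\Phi$ is strictly increasing. By \eqref{ends}, it takes its values in $[G_1(\xi),G_0(\xi))$.

Suppose that $\xi$ is algebraic. After an affine change of coordinate with algebraic coefficients, this interval becomes $[0,1)$. Put $F=G_0$ on $[0,\xi)$ and $F=G_1+1$ on $[\xi,1)$, and extend $F$ by the rule $F(x+1)=F(x)+1$. The map $F$ is continuous at $\xi$ and has a positive jump at the integers, since $\omega_1>0$. So it is a strictly increasing, discontinuous, piecewise M\"obius map with algebraic parameters.

We have $F(\Phi(y))=\Phi(Ty)+\nu$ for $y\in\Delta_\nu$. The rotation number of $F$ is therefore the frequency of the visits of a $T$-orbit to $\Delta_1=[0,\theta)$, namely $\theta$. As $\theta$ is irrational, this contradicts Theorem 2. \qed

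\end{document}
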